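\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dep}{depth}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Embedded CMC disks of radius greater than $\pi$]{Embedded constant mean curvature disks of radius greater than $\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct compact disks embedded in $\R^3$ with mean curvature one that contain a point at intrinsic distance more than $\pi$ from the boundary. Hence the round sphere does not give the optimal constant in Meeks and Tinaglia's radius estimate.
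\end{abstract}
\maketitle

\section*{Introduction}

We show that the round sphere does not maximize the radius among embedded constant mean curvature (CMC) disks. The \emph{radius} of a compact surface is the largest intrinsic distance from one of its points to its boundary. The mean curvature $H$ is the average of the principal curvatures, so the unit sphere has $H=1$. Here is the precise statement:

\begin{theorem}\label{main}
There exist $c>0$ and $\eps_0>0$ so:\\
For every $0<\eps<\eps_0$ there are a compact disk $\Sigma$, smoothly embedded in $\R^3$ with $H=1$, and a point $o\in\Sigma$ such that
$$\dist_\Sigma(o,\partial\Sigma)\geq\pi+c\eps .$$
Moreover, $\Sigma$ lies in the $\eps$-neighborhood of a unit sphere and $\partial\Sigma$ lies in a ball of radius $\eps$.
\end{theorem}

Informally, $\Sigma$ is a sphere in which a small cap opposite to $o$ has been replaced by a pinwheel. The geodesics that leave $o$ would all meet at distance $\pi$ on the sphere. The blades of the pinwheel let them pass beside each other.

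Meeks and Tinaglia \cite{MT}, building on the work of Colding and Minicozzi \cite{CM1,CM2}, proved that there exists $\mathcal R\geq\pi$ such that every compact disk embedded in $\R^3$ with constant mean curvature $H>0$ has radius less than $\mathcal R/H$; see also \cite[Theorem 1.7]{MPT}. This estimate implies that round spheres are the only complete, embedded, simply connected surfaces with nonzero constant mean curvature. The lower bound $\pi$ comes from a sphere with a small cap removed. To our knowledge no better example was known, and it was open whether the estimate holds with $\mathcal R=\pi$. For stable CMC surfaces the corresponding question has a positive answer: Mazet \cite{Ma} proved that their radius is at most $\pi/(2H)$, the radius of a hemisphere. Theorem \ref{main} gives a negative answer for embedded disks, even among those that are close to a sphere. We do not determine the optimal value of $\mathcal R$.

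The proof transfers the question to a minimal surface. A sphere of large radius $R$ is nearly a plane near one of its points. We replace this plane by a minimal annulus $E$ with a planar end, and perturb the result to a disk with $H=1/R$. The radius of this disk is at least $\pi R+\dep(E)-o(1)$. The depth of $E$, defined in Section \ref{statement}, compares the distance from infinity to $\partial E$ with the distance from infinity to the origin in the plane.

The main difficulty is to find an embedded $E$ with positive depth whose end decays fast enough to be closed up by a sphere. We do this in three steps.

First, we write down a minimal graph over the complement of four petals that meet at the origin.

Second, we extend the graph by reflection. This gives an annulus with nonnegative depth, in which four points that cannot be trimmed away have the same image.

Third, we deform the annulus through its associate family. The deformation is isometric, so it keeps the depth, and it pulls the four points apart.

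The minimal graph follows the pattern of a piece of the singly periodic surfaces of Callahan, Hoffman and Meeks \cite{CHM}. Joining a rescaled minimal surface to a CMC surface in weighted spaces is a standard method; see Kapouleas \cite{Ka} and Mazzeo and Pacard \cite{MP}. We solve the nonlinear equation by successive approximations, as Tinaglia \cite[Appendix A]{Ti} does for a compact piece of the helicoid.

Section \ref{review} recalls the facts about CMC and minimal surfaces that we use. Section \ref{statement} defines the depth and splits the main result into two theorems. Sections \ref{petals}, \ref{lower} and \ref{pinwheel} carry out the three steps above. Section \ref{linear} proves a uniform bound for the linearized operator, and Section \ref{final} builds the CMC disks. Appendix A proves a weighted inequality in the plane. Appendix B derives Theorem \ref{main} by rescaling and extends it to the other space forms.

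\section{Constant mean curvature surfaces}\label{review}

We write points of $\R^3$ as $(y,z)$, with $y\in\R^2=\C$ and $z\in\R$.

Let $M\subset\R^3$ be a surface with unit normal $\nu$ and second fundamental form $A$. The mean curvature $H(u)$ of the normal graph $\{p+u(p)\nu(p)\}$ satisfies
\begin{equation}\label{expansion}
2H(u)=2H(0)+Lu+Q(u),\qquad L=\Delta_M+|A|^2 .
\end{equation}
Here $Q$ is a smooth function of $p,u,\nabla u,\nabla^2u$ that vanishes to second order in the last three variables; compare \cite{Ka}. Fix $\alpha\in(0,1)$. On a piece of $M$ of unit size, on which $A$ and its derivatives are bounded, it follows that
\begin{equation}\label{quadratic}
\|Q(u)-Q(u')\|_{C^{0,\alpha}}\leq C\big(\|u\|_{C^{2,\alpha}}+\|u'\|_{C^{2,\alpha}}\big)\|u-u'\|_{C^{2,\alpha}}
\end{equation}
whenever $u$ and $u'$ are small in $C^{2,\alpha}$.

We use the Weierstrass representation \cite{Os} in the following form. Let $f,h,k$ be holomorphic functions of $w$ with $(k')^2=4f'h'$ and $f'\neq0$. Then
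\begin{equation}\label{weier}
X=(\zeta,z)=(f-\bar h,\ \re k)=\re Z,\qquad Z=\big(f-h,\,-i(f+h),\,k\big),
\end{equation}
is a conformal minimal immersion with length element $(|f'|+|h'|)|dw|$. The Jacobian of $\zeta$ is $|f'|^2-|h'|^2$, so the tangent plane is vertical exactly where $|f'|=|h'|$. The \emph{associate} immersions $X_t=\re(e^{it}Z)$ are minimal and all induce the same metric.

Finally, a minimal surface that meets a plane orthogonally along a boundary arc extends analytically by reflection in that plane.

\section{Planar ends in CMC disks}\label{statement}

In this section we state the two results from which Theorem \ref{main} follows.

\begin{definition}\label{admissible}
An admissible end is a properly embedded minimal surface $E\subset\R^3$, diffeomorphic to $S^1\times[0,\infty)$, with the following properties.
\begin{enumerate}
\item $E$ extends across its smooth boundary to a larger minimal annulus.
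\item For some $r_0\geq1$, the set $E\cap\{|y|\leq r_0\}$ is compact, $\partial E\subset\{|y|<r_0\}$, and $E\cap\{|y|\geq r_0\}$ is a graph $z=v(y)$ over $\{|y|\geq r_0\}$ with
\begin{equation}\label{decay}
|\nabla^jv|\leq C_j|y|^{-2-j},\qquad j\geq0 .
\end{equation}
\end{enumerate}
Its depth is
$$\dep(E)=\liminf_{\Lambda\to\infty}\Big(\dist_E\big(\partial E,\,E\cap\{|y|=\Lambda\}\big)-\Lambda\Big).$$
\end{definition}

For instance, the flat annulus $\{|y|\geq a,\ z=0\}$ has depth $-a$. For a catenoid cut just beyond its waist the same limit is positive, but that surface is not admissible. Condition \eqref{decay} excludes both a logarithmic term and a term of order $|y|^{-1}$ in $v$. These are the terms that carry flux and torque, and a closed curve in a CMC disk has neither.

\begin{theorem}\label{model}
There exists an admissible end with positive depth.
\end{theorem}

Let $S_R$ be the sphere of radius $R$ centered at $(0,R)$. It is tangent to $\{z=0\}$ at the origin.

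\begin{theorem}\label{implant}
Given an admissible end $E$, there exists $C>0$ so:\\
For all large $R$ there are a compact, smoothly embedded disk $\Sigma_R$ with $H=1/R$ and a point $o_R\in\Sigma_R$ such that
$$\liminf_{R\to\infty}\big(\dist_{\Sigma_R}(o_R,\partial\Sigma_R)-\pi R\big)\geq\dep(E).$$
Moreover, $\Sigma_R$ lies within distance $C$ of $S_R$, and $\partial\Sigma_R\subset B_C(0)$.
\end{theorem}

Theorem \ref{model} is proved in Sections \ref{petals}--\ref{pinwheel}, and Theorem \ref{implant} in Sections \ref{linear}--\ref{final}. The two proofs are independent.

\section{A minimal graph with four petals}\label{petals}

Let $U=\{|w|>1\}$, and let $\varphi\in(0,\frac\pi4)$ be a parameter. Set
$$q(w)=(1-e^{4i\varphi}w^{-4})^{-1/2}(1-e^{-4i\varphi}w^{-4})^{-1/2},$$
with principal square roots. This is a power series in $w^{-4}$ with real coefficients. It has no zeros, and it is positive where $w^4$ is real. It extends holomorphically across the unit circle, except at the eight points $w^4=e^{\pm4i\varphi}$, where it has inverse square root singularities. Define $f,h,k$ on $U$ by
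$$f'=q,\qquad h'=-w^{-6}q,\qquad k'=-2iw^{-3}q,$$
integrating term by term with no constant term. Thus
\begin{equation}\label{infinity}
f=w+O(|w|^{-3}),\qquad h=O(|w|^{-5}),\qquad k=O(|w|^{-2}).
\end{equation}
Since $(k')^2=4f'h'$, formula \eqref{weier} gives a minimal immersion $X=(\zeta,z)$ of $U$. It extends continuously to $\overline U$. The series show that
\begin{equation}\label{symmetry}
X(iw)=\big(i\zeta(w),-z(w)\big),\qquad X(\bar w)=\big(\overline{\zeta(w)},-z(w)\big).
\end{equation}
In particular $\zeta(1)$ is real, $z(1)=0$, and $\zeta$ maps each of the four diagonal rays into the line that contains it.

We first compute the boundary values. Put
$$m(\theta)=|\sin^22\theta-\sin^22\varphi|^{-1/2}.$$

\begin{lemma}\label{boundary}
We have
$$\frac{d}{d\theta}X(e^{i\theta})=\begin{cases}(0,\ m(\theta))&\text{if }0\leq\theta<\varphi,\\ (e^{3i\theta}m(\theta),\ 0)&\text{if }\varphi<\theta\leq\frac\pi4.\end{cases}$$
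\end{lemma}
\begin{proof}
At $w=e^{i\theta}$,
$$q^{-2}=w^{-4}(2\cos4\theta-2\cos4\varphi)=4w^{-4}(\sin^22\varphi-\sin^22\theta).$$
Since $q>0$ at $\theta=0$ and at $\theta=\frac\pi4$, we get $q=\frac12e^{2i\theta}m$ on the first interval and $q=-\frac i2e^{2i\theta}m$ on the second. Substitute these in
$$\frac{d\zeta}{d\theta}=iwq+\overline{iw^{-5}q},\qquad \frac{dz}{d\theta}=\re(2w^{-2}q).\qedhere$$
\end{proof}

So the boundary consists of vertical segments and horizontal arcs. We choose $\varphi$ so that the vertical segments lie on the $z$-axis.

\begin{lemma}\label{period}
There exists $\varphi\in(0,\frac\pi{12})$ such that $\zeta(1)=0$.
\end{lemma}
\begin{proof}
The number $\zeta(1)$ is real and $\zeta(e^{i\pi/4})$ has equal real and imaginary parts. By Lemma \ref{boundary},
$$-\zeta(1)=I(\varphi):=\int_\varphi^{\pi/4}(\cos3\theta-\sin3\theta)\,m(\theta)\,d\theta .$$
The substitution
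\begin{equation}\label{substitution}
\cos2\theta=\cos2\varphi\,\sin s,\qquad m\,|d\theta|=\frac{ds}{2\sin2\theta},\qquad 0\leq s\leq\frac\pi2,
\end{equation}
shows that $I$ is continuous. The integrand is positive for $\theta<\frac\pi{12}$ and negative for $\theta>\frac\pi{12}$, so $I(\frac\pi{12})<0$. As $\varphi\to0$ the negative part stays bounded. The positive part diverges, because $m\geq1/\sin2\theta$. Hence $I$ has a zero in $(0,\frac\pi{12})$.
\end{proof}

Fix this $\varphi$ from now on, and set
$$\tau=z(e^{i\varphi}),\qquad \zeta(e^{i\pi/4})=(1+i)d,\qquad D=\sqrt2\,d .$$
For $\varphi\leq\theta\leq\frac\pi4$ write
$$\gamma(\theta)=\xi(\theta)+i\eta(\theta)=\zeta(e^{i\theta})=\int_\varphi^\theta e^{3it}m(t)\,dt .$$
The next lemma contains all the quantitative information that we need.

\begin{lemma}\label{numbers}
The following hold.
\begin{enumerate}
\item $\frac\pi4\leq D<2\tau$.
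\item $\eta$ is strictly increasing, and $0<\xi-\eta<d$ on $(\varphi,\frac\pi4)$.
\item $|\gamma|\leq D$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The substitution $\sin2\theta=\sin2\varphi\sin s$ gives
$$\tau=\int_0^\varphi m\,d\theta=\int_0^{\pi/2}\frac{ds}{2\cos2\theta}\geq\frac\pi4 .$$
Next use \eqref{substitution} and write $c=\cos2\theta$, so that $0\leq c\leq\sin s$. Then
$$D=\sqrt2\int_\varphi^{\pi/4}\sin3\theta\,m\,d\theta=\frac12\int_0^{\pi/2}\frac{1+2c}{\sqrt{1+c}}\,ds .$$
Squaring shows that $1\leq(1+2c)/\sqrt{1+c}\leq1+\frac32c$. Therefore
$$\frac\pi4\leq D\leq\frac\pi4+\frac34<\frac\pi2\leq2\tau .$$

(2) We have $\eta'=m\sin3\theta>0$. The function $\xi-\eta$ vanishes at both endpoints, increases until $\theta=\frac\pi{12}$ and then decreases. So it is positive, and its maximum is
$$\int_{\pi/12}^{\pi/4}(\sin3\theta-\cos3\theta)\,m\,d\theta .$$
On this interval $m$ is decreasing, while $\cos3\theta$ is odd about the midpoint $\frac\pi6$ and positive to its left. Thus $\int_{\pi/12}^{\pi/4}m\cos3\theta\,d\theta\geq0$. The maximum is then at most $\int_{\pi/12}^{\pi/4}m\sin3\theta\,d\theta<d$.

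(3) We show that $|\gamma|$ is nondecreasing, that is, $\re(e^{-3i\theta}\gamma)\geq0$. For $\theta\leq\frac\pi6$,
$$\re(e^{-3i\theta}\gamma)=\int_\varphi^\theta\cos(3\theta-3t)\,m(t)\,dt\geq0 .$$
For $\theta\geq\frac\pi6$ put $\beta=\frac{3\pi}4-3\theta\in[0,\frac\pi4]$. Since $\sin2\varphi<\frac12$, we have $m\leq\sqrt2$ on $[\frac\pi6,\frac\pi4]$. Hence
\begin{align*}
\re(e^{-3i\theta}\gamma)&=D\sin\beta-\int_\theta^{\pi/4}\cos(3t-3\theta)\,m(t)\,dt\\
&\geq\Big(D-\frac{\sqrt2}3\Big)\sin\beta,
\end{align*}
which is nonnegative by (1).
\end{proof}

We call the four points $w=i^j$ the \emph{tips}. They are all mapped to the origin. The arc of the unit circle within angle $\varphi$ of a tip is mapped injectively onto the segment $\{y=0,\ |z|\leq\tau\}$. The four remaining arcs,
$$W_j=\{e^{i\theta}: j\tfrac\pi2+\varphi\leq\theta\leq(j+1)\tfrac\pi2-\varphi\},\qquad j=0,1,2,3,$$
are the \emph{waists}. On $W_j$ we have $z=(-1)^j\tau$.

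By \eqref{symmetry}, the curve $\zeta(W_0)$ consists of $\gamma$ followed by its mirror image in the diagonal. By Lemma \ref{numbers}(2) it is a positively oriented Jordan curve through $0$, and apart from $0$ it lies in the open first quadrant. Let $P_0$ be the closed region that it bounds. It contains the segment from $0$ to $(1+i)d$. We call the regions $P_j=i^jP_0$ the \emph{petals}.

\begin{lemma}\label{graph}
The map $\zeta$ is a diffeomorphism from $U$ onto $\C\setminus\bigcup_jP_j$, and $|z|<\tau$ on $U$.
\end{lemma}
\begin{proof}
The Jacobian of $\zeta$ is $|q|^2(1-|w|^{-12})$, which is positive on $U$. Let $y$ be a point off the boundary curve $\zeta(\partial U)$. By \eqref{infinity} and degree theory, the number of preimages of $y$ is one minus the winding number of that curve about $y$. This number is $1$ outside the petals and $0$ in their interiors. Since $\zeta(U)$ is open, it also misses the boundaries of the petals. The bound on $z$ follows from the maximum principle.
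\end{proof}

\section{The lower bound on the depth}\label{lower}

The graph of Section \ref{petals} ends too early at the waists. In this section we extend it across them and estimate the distance from infinity to the new boundary.

Fix $w_0>1$ so that $|\zeta|>2D$ on $\{|w|=w_0\}$. For $j=0,1,2,3$, let $F_j$ be a separate copy of the half annulus
$$\{1\leq|w|\leq w_0,\ |\arg w-\tfrac\pi4-j\tfrac\pi2|\leq\tfrac\pi2\}.$$
Glue $F_j$ to $\overline U$ along $W_j$, and only there. The resulting surface $N$ is homeomorphic to $S^1\times[0,\infty)$. Extend $X$ to $N$ by setting
$$X=\big(\zeta(w),\ 2(-1)^j\tau-z(w)\big)\qquad\text{on }F_j .$$
We keep the notation $X=(\zeta,z)$ for the extended map.

\begin{lemma}\label{interior}
On $\Int N$ the map $X$ is an injective minimal immersion, and $\zeta\neq0$.
\end{lemma}
\begin{proof}
Along each open waist, $z$ is constant and $|f'|=|h'|$. So the graph meets a horizontal plane orthogonally there, and $X|_{F_j}$ is its extension by reflection.

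We have $|z|<\tau$ on $U$ and $z=\pm\tau$ on the waists. We have $z>\tau$ in the interiors of $F_0$ and $F_2$, and $z<-\tau$ in the interiors of $F_1$ and $F_3$. The half annuli that define $F_j$ and $F_{j+2}$ have disjoint interiors. By Lemma \ref{graph} and the description of the petals, $\zeta$ is injective and nonzero in each of these five ranges of $z$.
\end{proof}

Let $\dist_N$ be the induced length distance. It is continuous on $N$, because the singularities of $q$ are integrable. For $p\in N$ define
$$\rho(p)=\liminf_{w\to\infty}\big(\dist_N(p,w)-|\zeta(w)|\big),$$
where $w$ tends to infinity in $U$. This is a finite, $1$-Lipschitz function.

A path from $p'$ to $w$ has length at least $|\zeta(w)|-|\zeta(p')|$. Hence $\rho\geq-|\zeta|$. More generally, suppose that every path from $p$ to infinity meets a compact set $\Gamma$. Then
\begin{equation}\label{gate}
\rho(p)\geq\min_{p'\in\Gamma}\big(|X(p)-X(p')|-|\zeta(p')|\big).
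\end{equation}

\begin{proposition}\label{rho}
We have $\rho\geq0$ at the four tips, and $\rho>0$ at every other point of $\partial N$.
\end{proposition}
\begin{proof}
The first claim holds because $\zeta=0$ at the tips. Let $p\in\partial N$ be any other point.

Suppose first that $\zeta(p)=0$. Then $z(p)\neq0$. Let $\Gamma\subset U$ be a circle so large that $|z|\leq\frac12|z(p)|$ on it. For $p'\in\Gamma$,
$$|X(p)-X(p')|^2\geq|\zeta(p')|^2+\tfrac14z(p)^2 ,$$
and \eqref{gate} gives $\rho(p)>0$.

All the remaining points of $\partial N$ lie on some $F_j$, and by symmetry we may take $j=0$. We apply \eqref{gate} with $\Gamma=W_0$. Let $p'\in W_0$ and $\zeta(p')=\xi+i\eta$. Lemma \ref{numbers} gives
$$|\zeta(p')|\leq D,\qquad |\xi-\eta|<d .$$
There are three cases.

If $p$ lies on the inner circle of $F_0$, then $z(p)=3\tau$. So $|X(p)-X(p')|\geq2\tau>D$.

If $p$ lies on the outer circle of $F_0$, then $|\zeta(p)|>2D$. So $|X(p)-X(p')|>D$.

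If $p$ lies on one of the two radial sides of $F_0$, then $\zeta(p)=(1-i)t$ for some real $t$. The petals $P_1$ and $P_3$ contain the segment $\{(1-i)t:|t|\leq d\}$, so Lemma \ref{graph} gives $|t|\geq d$. Therefore
$$|\zeta(p)-\zeta(p')|^2-|\zeta(p')|^2=2t^2-2t(\xi-\eta)>0 .$$

In each case the minimum in \eqref{gate} is positive.
\end{proof}

The set $\{\rho>0\}$ is open and contains all of $\partial N$ except possibly the tips. We can therefore push the curve $\partial N$ slightly into $\Int N$ through this set, keeping the tips fixed. This proves the following.

\begin{corollary}\label{trim}
There is a closed set $N'\subset N$, homeomorphic to $S^1\times[0,\infty)$ and containing a neighborhood of infinity, such that $N'\cap\partial N$ consists of the four tips and $\rho\geq0$ on $\partial N'$.
\end{corollary}

\section{An embedded end of positive depth}\label{pinwheel}

By Lemma \ref{interior}, the map $X$ fails to be injective on $N'$ only because it identifies the tips. In this section we separate them and prove Theorem \ref{model}.

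The functions $f,h,k$ extend holomorphically to small disks about the tips. Adding these disks to $\Int N$ gives an open Riemann surface $\widehat N$ that contains $N'$. Its fundamental group is generated by a large circle in $U$. The holomorphic map $Z$ of \eqref{weier} is single valued on $U$, so it extends to $\widehat N$ with $\re Z=X$. Thus the associate immersions $X_t=(\zeta_t,z_t)$ are defined on $\widehat N$. On $U$ and near the tips,
\begin{equation}\label{associate}
\zeta_t=e^{it}f-e^{-it}\bar h=\zeta\cos t+i(f+\bar h)\sin t,\qquad \zeta_t(iw)=i\zeta_t(w).
\end{equation}
Since $\zeta(1)=0$,
$$f(1)=h(1)=\int_1^\infty w^{-6}q\,dw=:b>0 .$$
So the tip $w=1$ moves to $\zeta_t(1)=2ib\sin t$, at a right angle to the direction from which the surface reaches it. The four tips move sideways in the same rotational sense, like the blades of a pinwheel.

\begin{lemma}\label{blades}
There is a neighborhood $V$ of $1$ in $\overline U$ so: For $0<t<\frac\pi2$, the four sets $\zeta_t(i^jV)$ are pairwise disjoint.
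\end{lemma}
\begin{proof}
Take $V=\{1\leq|w|\leq1+\delta,\ |\arg w|\leq\delta\}$ with $\delta<\varphi$ small. Let $K$ be the convex cone $\{|\im y|\leq\frac1{10}\re y\}$. The radial derivative of $\zeta$ at $w=1$ is $2q(1)>0$, so the radial derivative lies in $K$ throughout $V$. Since $\zeta=0$ on $V\cap\partial U$, integration gives $\zeta(V)\subset K$. For small $\delta$ we also have $|f+\bar h-2b|\leq\frac b5$ on $V$. By \eqref{associate},
$$\zeta_t(i^jV)\subset(2b\sin t)\,i^j\Omega,\qquad\text{where }\Omega=K+\{|y-i|\leq\tfrac1{10}\}.$$
Every point $y_1+iy_2$ of $\Omega$ satisfies
\begin{equation}\label{omega}
y_1\geq-0.1,\qquad |y_2-1|\leq0.1\,y_1+0.11 .
\end{equation}
A point of $\Omega\cap(-\Omega)$ would have $|y_1|\leq0.1$. Then $|y_2-1|\leq0.12$ and $|y_2+1|\leq0.12$, which is impossible. A point of $\Omega\cap i\Omega$ would satisfy
$$y_1+1\leq0.1\,y_2+0.11\leq0.01\,y_1+0.221,$$
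which contradicts $y_1\geq-0.1$. The other pairs are rotations of these two.
\end{proof}

\begin{lemma}\label{injective}
For small $t>0$, the map $X_t$ is injective on $N'$.
\end{lemma}
\begin{proof}
Otherwise there are $t_n\downarrow0$ and points $p_n\neq p_n'$ of $N'$ with $X_{t_n}(p_n)=X_{t_n}(p_n')$. By \eqref{infinity},
\begin{equation}\label{endt}
\zeta_t=e^{it}w+O(|w|^{-3}),\qquad z_t=O(|w|^{-2}),
\end{equation}
uniformly in $t$ and with the corresponding bounds on all derivatives. So if one sequence diverges, the other does too. This cannot happen, because all the maps $\zeta_t$ are injective on a fixed neighborhood of infinity.

We may therefore assume that $p_n\to p$ and $p_n'\to p'$, with $X(p)=X(p')$. Since $X_t\to X$ smoothly on $\widehat N$ and $X$ is an immersion, $p\neq p'$. By Lemma \ref{interior}, $p$ and $p'$ are distinct tips. This contradicts Lemma \ref{blades}.
\end{proof}

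\begin{proof}[Proof of Theorem \ref{model}]
Fix $t$ as in Lemma \ref{injective}. The immersion $X_t$ is injective and proper on $N'$, and $\partial N'$ is compact. So $X_t$ remains injective when a thin collar in $\widehat N$ is attached to $N'$. Choose an annulus $N''$ with smooth boundary inside that collar, with $N'\subset\Int N''$. Let $E=X_t(N'')$. By \eqref{endt}, $E$ is an admissible end.

Let $a>0$ be the distance in $N''$ from $\partial N''$ to $N'$. A path in $N''$ from $\partial N''$ to a distant point $w$ meets $\partial N'$. After the last such point $p$, it stays in $N'\subset N$. Since $X_t$ and $X$ induce the same metric, the length of the path is at least $a+\dist_N(p,w)$. As $\partial N'$ is compact and $\rho\geq0$ on it,
$$\liminf_{w\to\infty}\ \min_{p\in\partial N'}\big(\dist_N(p,w)-|\zeta(w)|\big)\geq0 .$$
Finally, $|\zeta_t(w)|-|\zeta(w)|\to0$ by \eqref{endt}. Hence $\dep(E)\geq a>0$.
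\end{proof}

\section{The uniform bound for the linearized operator}\label{linear}

Let $E$ be any admissible end. In this section we attach $E$ to a large sphere and solve the linearized equation with a bound independent of $R$.

We use Fermi coordinates about $S_R$. For $|y|<\pi R$ and $|z|<\frac R2$, let
$$\Phi_R(y,z)=\Big((R-z)\sin\frac{|y|}R\,\frac y{|y|},\ \ R-(R-z)\cos\frac{|y|}R\Big).$$
Then $\Phi_R$ converges smoothly to the identity on compact sets. In these coordinates the Euclidean metric is
\begin{equation}\label{fermi}
dz^2+\Big(1-\frac zR\Big)^2\Big(d|y|^2+R^2\sin^2\frac{|y|}R\,d\theta^2\Big).
\end{equation}
Let $o=(0,2R)$ be the point of $S_R$ opposite to the origin. On the normal line through $o$ we set $|y|=\pi R$.

Let $\chi$ be a smooth function equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. In $E$, replace the graph of $v$ by the graph of $v_R=\chi(|y|/R)\,v$. Apply $\Phi_R$ to the part where $|y|<\pi R$, and add the point $o$. For large $R$ the result is a compact embedded disk $M_R$, which coincides with $S_R$ where $|y|\geq R$. We orient it by the normal that points to the center there.

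We also fix two slightly larger minimal annuli, with $E\subset\Int E^+$ and $E^+\subset\Int E^{++}$, by adding collars inside $\{|y|<r_0\}$. Let $M_R^+\supset M_R$ be the disk obtained in the same way from $E^+$.

Set $r=\max(|y|,r_0)$ on $M_R^+$. Fix $\sigma>0$ small. For $p\in M_R$, consider the intrinsic ball of radius $2\sigma r(p)$ about $p$, and rescale it by $1/r(p)$. It does not meet $\partial M_R^+$, and it is a graph whose derivatives are bounded independently of $p$ and $R$. Define
$$\|u\|_{k,\beta}=\sup_{p\in M_R}r(p)^\beta\,\|u\|_{C^{k,\alpha}(\mathcal B_p)} .$$
Here $\mathcal B_p$ is the ball of radius $\sigma r(p)$ about $p$ in $M_R$, with the metric multiplied by $r(p)^{-2}$.

Rescaling by $1/r$ divides a normal displacement by $r$ and multiplies mean curvature by $r$. So \eqref{quadratic} gives
\begin{equation}\label{weightedQ}
\|Q(u)-Q(u')\|_{0,6}\leq C\big(\|u\|_{2,3/2}+\|u'\|_{2,3/2}\big)\|u-u'\|_{2,3/2}
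\end{equation}
when the norms on the right are small. From now on, constants do not depend on $R$.

\begin{lemma}\label{error}
Let $e_R=\frac2R-2H_{M_R}$. Then $\|e_R\|_{0,15/4}\to0$ as $R\to\infty$.
\end{lemma}
\begin{proof}
Where $|y|\geq r_0$, the disk $M_R$ is the normal graph of $v_R$ over $S_R$. By \eqref{decay}, after rescaling by $1/r$ this function has $C^{2,\alpha}$ norm $O(r^{-3})$. Hence $\|e_R\|_{C^{0,\alpha}(\mathcal B_p)}\leq Cr(p)^{-4}$. The points with $r\geq\Lambda$ therefore contribute at most $C\Lambda^{-1/4}$ to the norm. For fixed $\Lambda$, $e_R\to0$ smoothly on $\{r\leq2\Lambda\}$, because $E$ is minimal.
\end{proof}

We impose no boundary condition on $u$. By duality, we then need an estimate only for functions that vanish near the boundary.

\begin{lemma}\label{adjoint}
There exists $C>0$ so: If $R$ is large and $\psi\in C_0^\infty(\Int M_R^+)$, then
\begin{equation}\label{apriori}
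\int r^{-5}\psi^2\leq C\int r^{-1}(L\psi)^2 .
\end{equation}
\end{lemma}
\begin{proof}
We begin with the neck $\{r_1<r<\delta R\}$, where $r_1>r_0$. Use $y$ as a coordinate there and put $s=\log r$. By \eqref{decay} and \eqref{fermi}, $r^2(L-\Delta_{\R^2})$ is an operator of second order in $\partial_s,\partial_\theta$ with coefficients $O(r_1^{-3}+\delta^2)$. Fix $r_1$ large and $\delta$ small. Then this difference can be absorbed in Lemma \ref{plane}, and \eqref{apriori} holds for functions supported in the neck.

For a general $\psi$, multiply by a cutoff function that is supported in the neck and equals $1$ on $\{2r_1\leq r\leq\frac12\delta R\}$. Its derivatives of order $j$ can be taken $O(r^{-j})$. Interior elliptic estimates bound $\nabla\psi$ on the two transition annuli. We obtain
\begin{equation}\label{reduction}
\int r^{-5}\psi^2\leq C\int r^{-1}(L\psi)^2+C\int_{\{r\leq4r_1\}\cup\{r\geq\delta R/4\}}r^{-5}\psi^2 .
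\end{equation}

Suppose that the lemma is false. Then there are $R_n\to\infty$ and $\psi_n$ with
$$\int r^{-5}\psi_n^2=1,\qquad\int r^{-1}(L\psi_n)^2\to0 .$$
We show that the last integral in \eqref{reduction} tends to zero along a subsequence, which is a contradiction.

First, regard $\psi_n$ as a function on larger and larger pieces of $E^{++}$, equal to zero outside $E^+$. The operators $L$ converge smoothly to the Jacobi operator of $E^{++}$. By elliptic estimates, a subsequence converges in $L^2_{\rm loc}(\Int E^{++})$ to a Jacobi field. This field is real analytic and vanishes on the open set $\Int E^{++}\setminus E^+$. So it is zero, and the integral over $\{r\leq4r_1\}$ tends to zero.

Second, rescale the surfaces by $1/R_n$ and replace $\psi_n$ by $R_n^{-3/2}\psi_n$. This leaves both weighted integrals unchanged. The rescaled surfaces converge smoothly to $S_1$ away from the origin. A subsequence converges in $L^2_{\rm loc}(S_1\setminus\{0\})$ to a function $\psi$ with
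$$\Delta\psi+2\psi=0,\qquad\int_{S_1}r^{-5}\psi^2\leq1,$$
where $r$ is now the spherical distance to the origin. Interior estimates give $|\psi|\leq Cr^{3/2}$. So the singularity is removable, and $\psi$ is a spherical harmonic of degree one. It vanishes at the origin together with its gradient, so it is zero. Thus the integral over $\{r\geq\delta R_n/4\}$ also tends to zero.
\end{proof}

\begin{corollary}\label{inverse}
For large $R$ there is a linear map $G:C^{0,\alpha}(M_R)\to C^{2,\alpha}(M_R)$ such that
$$LGe=e,\qquad\|Ge\|_{2,3/2}\leq C\|e\|_{0,15/4}.$$
\end{corollary}
\begin{proof}
Extend $e$ to $M_R^+$ by a fixed bounded linear extension operator on the collar. Since $\int r^{-5/2}$ is bounded independently of $R$, we have $\int r^5e^2\leq C\|e\|_{0,15/4}^2$. By Lemma \ref{adjoint}, every $\psi\in C_0^\infty(\Int M_R^+)$ satisfies
$$\Big|\int e\psi\Big|\leq C\|e\|_{0,15/4}\Big(\int r^{-1}(L\psi)^2\Big)^{1/2}.$$
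Apply the Riesz representation theorem in the closure of $L(C_0^\infty)$ in $L^2(r^{-1}d\text{area})$, and divide the representing function by $r$. This gives a function $u$, depending linearly on $e$, with
$$\int u\,L\psi=\int e\psi\quad\text{for all }\psi,\qquad\int r\,u^2\leq C\|e\|_{0,15/4}^2 .$$
So $Lu=e$ in $\Int M_R^+$. For $p\in M_R$, the interior Schauder estimate \cite{GT} on the rescaled ball gives
$$\|u\|_{C^{2,\alpha}(\mathcal B_p)}\leq C\big(r(p)^{-3/2}+r(p)^{2-15/4}\big)\|e\|_{0,15/4}.$$
Since $r\geq1$, the restriction $Ge=u|_{M_R}$ has the required bound.
\end{proof}

\section{CMC disks of large radius}\label{final}

We now prove Theorem \ref{implant}. We solve the equation, check that the solution is embedded, and estimate its radius.

By \eqref{expansion}, the normal graph of $u$ over $M_R$ has mean curvature $1/R$ if
$$u=G\big(e_R-Q(u)\big).$$
Let $C_0$ be the constant of Corollary \ref{inverse}. By \eqref{weightedQ} and Lemma \ref{error}, for large $R$ the right side is a contraction of the ball
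$$\|u\|_{2,3/2}\leq2C_0\|e_R\|_{0,15/4}.$$
The successive approximations therefore converge to a solution $u_R$, and
\begin{equation}\label{small}
\|u_R\|_{2,3/2}\to0 .
\end{equation}
Let $Y_R(p)=p+u_R(p)\nu(p)$, and set $\Sigma_R=Y_R(M_R)$ and $o_R=Y_R(o)$. Then $\Sigma_R$ lies within a bounded distance of $S_R$, and its boundary lies in a fixed ball.

\begin{lemma}\label{embedded}
For large $R$, the map $Y_R$ is an embedding.
\end{lemma}
\begin{proof}
The disks $M_R$ have uniformly bounded geometry. By \eqref{small}, $Y_R$ is an immersion that is injective on all intrinsic balls of some fixed radius.

Suppose that $Y_{R_n}(p_n)=Y_{R_n}(p_n')$ with $p_n\neq p_n'$ and $R_n\to\infty$. Then $|p_n-p_n'|\to0$. If $r(p_n)$ is bounded, we may assume that both sequences converge to points of $E$. These points coincide because $E$ is embedded. If $r(p_n)\to\infty$ along a subsequence, both points lie on the graph of $v_{R_n}$ over $S_{R_n}$, which has bounded gradient. In either case the intrinsic distance from $p_n$ to $p_n'$ tends to zero, a contradiction.
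\end{proof}

\begin{proposition}\label{distance}
We have
$$\liminf_{R\to\infty}\big(\dist_{\Sigma_R}(o_R,\partial\Sigma_R)-\pi R\big)\geq\dep(E).$$
\end{proposition}
\begin{proof}
We use the Fermi coordinates $|y|$ and $z$ on $\Sigma_R$. Fix $\Lambda>2r_0$. By \eqref{decay} and \eqref{small},
$$|z|\leq C|y|^{-3/2}\qquad\text{on }\Sigma_R\cap\{|y|\geq\Lambda\}.$$
We have $|y|=\pi R$ at $o_R$, and $|y|<\Lambda$ on $\partial\Sigma_R$.

Consider any path in $\Sigma_R$ from $o_R$ to the boundary. By \eqref{fermi}, the part before its first point with $|y|=\Lambda$ has length at least
$$\int_\Lambda^{\pi R}\Big(1-\frac CR\,t^{-3/2}\Big)dt\geq\pi R-\Lambda-\frac{2C}R .$$
The part after its last point with $|y|=\Lambda$ lies in $\{|y|\leq\Lambda\}$, where $\Sigma_R$ converges in $C^1$ to $E$. So that part has length at least
$$\dist_E\big(\partial E,\,E\cap\{|y|=\Lambda\}\big)-o(1),$$
with an error that does not depend on the path. Add the two bounds, let $R\to\infty$, and then let $\Lambda\to\infty$.
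\end{proof}

The disk $\Sigma_R$ is $C^{2,\alpha}$ up to its boundary, and it is smooth in the interior by elliptic regularity. Removing a collar of width less than $1/R$ makes it smooth up to the boundary and does not affect Proposition \ref{distance}. This completes the proof of Theorem \ref{implant}.

\section*{Appendix A}
\renewcommand{\thetheorem}{A.\arabic{theorem}}
\setcounter{theorem}{0}

Here we prove the inequality used on the neck in Lemma \ref{adjoint}. It is a special case of the weighted estimates of Lockhart and McOwen \cite{LM}. Let $r=|y|=e^s$ on $\R^2\setminus\{0\}$.

\begin{lemma}\label{plane}
Let $\psi\in C_0^\infty(\R^2\setminus\{0\})$ and write $\psi=r^{3/2}g(s,\theta)$. Then
$$\int_{\R^2}r^{-5}\psi^2\leq\|g\|^2_{W^{2,2}(\R\times S^1)}\leq C\int_{\R^2}r^{-1}(\Delta\psi)^2 .$$
\end{lemma}
\begin{proof}
The first integral equals $\int g^2\,ds\,d\theta$, and the last equals
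$$\int\big|(\partial_s+\tfrac32)^2g+\partial_\theta^2g\big|^2\,ds\,d\theta .$$
On the Fourier mode $e^{i\omega s+in\theta}$, the squared modulus of the symbol of this operator is
$$\big(\omega^2+(n-\tfrac32)^2\big)\big(\omega^2+(n+\tfrac32)^2\big).$$
Since $n$ is an integer, this is at least a constant times $(1+\omega^2+n^2)^2$. Plancherel's theorem gives the result.
\end{proof}

\section*{Appendix B}
\renewcommand{\thetheorem}{B.\arabic{theorem}}
\setcounter{theorem}{0}

We first derive Theorem \ref{main}. Let $E$ be the end given by Theorem \ref{model}, and let $C$ and $\Sigma_R$ be given by Theorem \ref{implant}. For small $\eps$, set $R=2C/\eps$ and $\Sigma=\frac1R\Sigma_R$. This disk is embedded and has $H=1$. It lies in the $\eps$-neighborhood of $S_1$, and $\partial\Sigma\subset B_\eps(0)$. Finally,
$$\dist_\Sigma\Big(\frac{o_R}R,\partial\Sigma\Big)\geq\pi+\frac{\dep(E)}{2R}=\pi+\frac{\dep(E)}{4C}\,\eps .$$
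This proves Theorem \ref{main}.

The same end $E$ works in the other space forms. If the ambient curvature is $\kappa$ and $\kappa+H^2>0$, the geodesic sphere with mean curvature $H$ has intrinsic diameter $\pi/\sqrt{\kappa+H^2}$.

\begin{theorem}
Let $\kappa+H^2>0$. The simply connected three-dimensional space form of curvature $\kappa$ contains a compact embedded disk with constant mean curvature $H$ and radius greater than $\pi/\sqrt{\kappa+H^2}$. In particular, the unit three-sphere contains an embedded minimal disk of radius greater than $\pi$.
\end{theorem}
\begin{proof}
Rescale so that $\kappa+H^2=1$, and let $S$ be a geodesic sphere with mean curvature $H$. It is isometric to the unit sphere. Near $S$ the ambient metric is $dz^2+\lambda(z)^2g_S$, with $\lambda$ smooth and $\lambda(0)=1$. Multiply all lengths by $R$. Then \eqref{fermi} holds for $|z|/R$ small, with $\lambda(z/R)$ in place of $1-z/R$. This metric converges smoothly to the Euclidean one on compact sets of coordinates.

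Define $M_R$ as in Section \ref{linear}, take normal graphs with the exponential map, and let $e_R=\frac{2H}R-2H_{M_R}$. Inequality \eqref{weightedQ} and Lemma \ref{error} hold with the same proofs. The operator $L$ gains the term $2\kappa/R^2$. In the proof of Lemma \ref{adjoint}, this term contributes $O(\delta^2)$ on the neck and disappears in the limit on $E^{++}$. The limit operator on $S$ is $\Delta+2H^2+2\kappa=\Delta+2$, as before. So Lemma \ref{adjoint} and Corollary \ref{inverse} hold. Since $\lambda(z/R)\geq1-C|z|/R$, Section \ref{final} applies unchanged. It gives an embedded disk with mean curvature $H/R$ and radius greater than $\pi R$. Dividing lengths by $R$ finishes the proof.
\end{proof}

\end{document}
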